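# The Capacity of the Ergodic Fading MIMO Dirty Paper Channel to Within a Constant Gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** The multiple-input multiple-output (MIMO) dirty paper channel is considered, with signal and dirt passing through one isotropic fading matrix known only to the receiver. Its capacity is determined to within a gap that depends only on the number $M$ of transmit antennas. The result holds for every fading distribution, every number of receive antennas, and all signal and dirt powers. The approximating expression is the rate of Hindy and Nosratinia with the positive part moved inside the expectation. A causal scheme achieves it up to $O(\log M)$ bits, and a new converse shows that no scheme exceeds it by more than $M+O(\sqrt M)$ bits. The leading term $M$ cannot be reduced. Under i.i.d. Rayleigh fading, Gaussian dirty paper coding with time sharing is shown to be within $O(\sqrt M)$ bits of capacity. This determines the capacity per antenna of large arrays at every signal-to-noise ratio (SNR).

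## I. Introduction

Costa [1] proved that Gaussian interference known in advance to the transmitter causes no loss of capacity. His code is an instance of Gel'fand–Pinsker binning [2], and Erez *et al.* [3] obtained the same rate with lattices. Both schemes are tuned to the channel gain, and the capacity is unknown when signal and dirt share a fading process seen only by the receiver. For a single antenna, Zhang *et al.* [4] showed that Costa's scheme is asymptotically optimal at high and low SNR. Bennatan and Burshtein [5] proved that Gaussian inputs are optimal among linear assignments of the auxiliary variable, and left open whether linear assignments are optimal. Vaze and Varanasi [6], [7] treated the MIMO channel at high and low SNR with a fixed ratio of dirt to signal power. Rini and Shamai [8] found constant-gap results for a different model, in which only the dirt fades.

The closest work is that of Hindy and Nosratinia [9]. With per-antenna SNR $P$ and dirt-to-noise ratio $Q$, let

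$$F=\log\det\Big(\frac{P}{P+Q}I_M+PH^HH\Big).$$

Their Theorem 1 achieves $(\mathbb E F)^+$. Their Corollary 1 asserts that, with at least $M$ receive antennas, this rate is within $M$ bits of capacity, by comparison with the dirt-free channel. To our knowledge, the dirt-free capacity is the only outer bound previously available for this model. Remarks 1 and 2 below show that the corollary fails in the stated generality: the inner bound and the outer bound can each be arbitrarily far from capacity.

This paper replaces both bounds. The capacity $C$, in nats, is shown to satisfy

$$-1-\tfrac12\log M\;\le\;C-\mathbb E[F^+]\;\le\;\min\big\{2.5M+\log2,\;\;M\log2+K\sqrt M\big\},\tag{1}$$

where $K$ is an absolute constant. The second upper bound follows from a sharper statement: up to $K\sqrt M$, no code outperforms Gaussian dirty paper coding in which the transmitter is told the singular values of $H$. For Rayleigh fading, this answers the question of [5] to first order in $M$.

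The inner bound uses Shannon strategies [10] in the manner of the causal lattice strategies of [3]. Its Poisson version draws on Zador's random quantizer [11] and on the Poisson functional representation of Li and El Gamal [12]. The converse averages, over the fading, the likelihood that two channel inputs are confused, and then applies Jensen's inequality. This idea comes from the aligned image sets of Davoodi and Jafar [13], who used it for degrees-of-freedom bounds.

Section II gives the model and the Gaussian rates. Section III derives the inner bound, and Sections IV and V derive the two outer bounds. Section VI concludes.

## II. Preliminaries

### A. Notation and Definitions

Logarithms are natural, and $a^+=\max\{a,0\}$. For $v\in\mathbb C^M$, write $\langle v\rangle=\|v\|^2/M$. The angle $\angle(u,v)\in[0,\pi/2]$ is defined by $\cos\angle(u,v)=|u^Hv|/(\|u\|\|v\|)$; it obeys the triangle inequality. The density of $\mathcal{CN}(0,aI_M)$ is $\varphi_a$. Discrete and differential entropies are $\mathsf H$ and $h$. The letter $K$ denotes an absolute constant that may change from line to line.

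### B. System Model

The receiver has $N$ antennas and observes $H_i\in\mathbb C^{N\times M}$ together with

$$y_i=H_it_i+w_i,\qquad t_i=x_i+s_i,\qquad i=1,\dots,n.\tag{2}$$

The noise is i.i.d. $\mathcal{CN}(0,I_N)$. The dirt is i.i.d. $\mathcal{CN}(0,QI_M)$ and is known non-causally to the transmitter. The input satisfies $\frac1n\sum_i\mathbb E\langle x_i\rangle\le P$, and $P,Q>0$. In the notation of [9], $P=P_x/(MP_w)$ and $Q=P_s/P_w$. Fading, dirt and noise are independent. Define

$$f(\gamma)=\log\det(I_M+\gamma H^HH),\qquad F(p)=f(p+Q)-M\log(1+Q/p),$$

so that $F=F(P)$. The function $f$ is nondecreasing and concave, and

$$f(a\gamma)\le f(\gamma)+M\log a,\qquad a\ge1.\tag{3}$$

The fading is stationary and ergodic, with $\mathbb Ef(1)<\infty$. It is *isotropic in each channel use*: the law of $(H_1,\dots,H_n)$ does not change when each $H_i$ is multiplied on the right by its own fixed unitary matrix. This covers every i.i.d. isotropic process. For fading with memory, it is stronger than the marginal isotropy assumed in [9]. Only the outer bounds use it.

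The receiver can undo the left singular vectors, and can add or delete outputs containing only noise. In the outer bounds we therefore take $w_i\in\mathbb C^M$ and $H_i=D_iV_i$. Here $D_i$ is the $M\times M$ diagonal matrix of ordered singular values, and the $V_i$ are i.i.d. Haar unitaries independent of $\{D_i\}$. Concavity of $\log\det$ gives, as in [14],

$$I(t;y|H)\le\mathbb Ef\big(\mathbb E\langle t\rangle\big)\tag{4}$$

for every $t$ independent of $(w,H)$. Revealing the dirt to the receiver gives the dirt-free bound $C\le\mathbb Ef(P)$.

### C. Gaussian Dirty Paper Coding

Let $\theta=(\tau,\omega,\phi)$, with $\tau,\omega,\phi\ge0$ and $0<\omega+\phi\le\pi/2$. For independent $g_1,g_2\sim\mathcal{CN}(0,I_M)$, set

$$s=\sqrt Q\,g_1,\qquad t=\sqrt\tau\,(g_1\cos\omega+g_2\sin\omega),\qquad u=g_1\cos(\omega+\phi)+g_2\sin(\omega+\phi).$$

This is Costa's scheme with partial cancellation of the dirt allowed. Its power is $c(\theta)$, and its Gel'fand–Pinsker rate $I(u;y|H)-I(u;s)$ is $\mathbb Er(\theta)$, where

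$$c(\theta)=\tau+Q-2\sqrt{\tau Q}\cos\omega,\qquad r(\theta)=f(\tau)-f(\tau\sin^2\phi)+M\log\sin^2(\omega+\phi).$$

With suprema over finite time-sharing distributions $(\mu_j,\theta_j)$, define

$$R_G=\sup_{\sum\mu_jc(\theta_j)\le P}\ \sum_j\mu_j\,\mathbb Er(\theta_j),\qquad G(p)=\sup_{\sum\mu_jc(\theta_j)\le p}\ \sum_j\mu_j\,r(\theta_j).$$

The rate $R_G$ is achievable [2], [5]. The function $G$ depends on the realized singular values, and is concave and nondecreasing in $p$.

**Lemma 1.** *For $p>0$ and $a\ge1$,*

$$F(p)^+\le G(p)\le F(p)^++M\log2,\qquad G(ap)\le G(p)+3M\log a.$$

*Proof.* See Appendix A. ∎

## III. Nearest-Point Inner Bound

The rate $\mathbb EF$ includes negative contributions from deep fades. These disappear when the auxiliary variable is independent of the dirt.

**Theorem 1.** *For the channel in (2), any rate*

$$R<\mathbb E\big[(F-1-\tfrac12\log M)^+\big]$$

*is achievable with causal knowledge of the dirt. Strategies built on a lattice $\Lambda\subset\mathbb R^{2M}$ of normalized second moment $\kappa_\Lambda$ achieve any $R<\mathbb E[(F-M\log(2\pi e\kappa_\Lambda))^+]$.*

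*Proof.* Let $\mathcal L\subset\mathbb C^M$ be a point process of intensity $\lambda$, independent of $s$, whose law is invariant under translations and rotations.

*Encoding:* Each codeword consists of $n$ independent copies of $\mathcal L$. At each time the transmitter finds the point $t\in\mathcal L$ nearest to $s$ and sends $x=t-s$. By invariance, $x$ is isotropic and independent of $s$. Scale $\mathcal L$ so that $\mathbb E\langle x\rangle=P$. Then $t$ has covariance $(P+Q)I_M$.

*Decoding:* Given the fading, the channel from $\mathcal L$ to $y$ is memoryless, and its information density obeys the ergodic theorem. Random coding with threshold decoding, with an arbitrarily small back-off in power, achieves every rate below $I(\mathcal L;y|H)$ [10].

*Rate analysis:* Fix a value of $H$, and let $q$ be the density of $t$. Given $\mathcal L$, use the test distribution proportional to $q$ on the points of $\mathcal L$. Since $\mathbb E\sum_{v\in\mathcal L}q(v)=\lambda$, Jensen's inequality gives

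$$\mathsf H(t|\mathcal L)\le\mathbb E\log\frac{\sum_{v\in\mathcal L}q(v)}{q(t)}\le h(t)+\log\lambda.$$

The linear estimate of $t$ from $y$ has error covariance $\big((P+Q)^{-1}I_M+H^HH\big)^{-1}$. Hence

$$I(\mathcal L;y)\ge I(t;y)-\mathsf H(t|\mathcal L)\ge-\log\lambda-h(t|y)\ge F-\delta,\qquad\delta=\log\big(\lambda(\pi eP)^M\big).$$

Also $I(\mathcal L;y)\ge0$ for every $H$, so $I(\mathcal L;y|H)\ge\mathbb E[(F-\delta)^+]$.

For a uniformly dithered and rotated lattice, $\lambda=(2\kappa_\Lambda/P)^M$, which gives the second claim. For a Poisson process, $\lambda\pi^M\|x\|^{2M}/M!$ is a unit exponential variable. The power constraint then gives $\lambda=M!\,\Gamma(1+1/M)^M/(\pi MP)^M$, and

$$\delta\le\log(M!\,e^M/M^M)\le1+\tfrac12\log M.\qquad∎$$

**Remark 1.** Let $M=N=1$ and $Q=P^3$, with $P\ge1$. Let $H$ be i.i.d., equal to zero with probability $1/2$ and otherwise uniform on the unit circle. Then $(\mathbb EF)^+=0$, while Theorem 1 gives $C\ge\frac12(\log P-1)$. This contradicts [9, Corollary 1]. The last inequality in that proof discards $-\log\big(\frac{P}{P+Q}+PD_{jj}^2\big)$ on the event $PD_{jj}^2<1$, where this term can be arbitrarily large.

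## IV. Constant-Gap Outer Bound

Both outer bounds come from the next lemma, which involves no auxiliary variable. For a test function $\eta(s,x,w,D,V)$, put $\Delta=t'-s-x$ and

$$Z(D)=\sup_{t'\in\mathbb C^M}\ \mathbb E_s\ \sup_{x\in\mathbb C^M}\ \mathbb E_{w,V}\exp\big(\|w\|^2-\|w-H\Delta\|^2-\eta\big).$$

**Lemma 2.** *If $\eta$ is integrable under the laws below, then*

$$C\le\sup\big\{I(t;y|H)+\mathbb E\eta\big\}+\mathbb E\log Z(D).$$

*The supremum is over joint laws of $(s,x)$, independent of $(w,H)$, with $s\sim\varphi_Q$ and $\mathbb E\langle x\rangle\le P$.*

*Proof.* For a reliable code with message $m$, Fano's inequality gives

$$nR-o(n)\le I(m;y^n|H^n)=I(t^n;y^n|H^n)+\mathbb E\log\mathcal R,\qquad\mathcal R=\frac{p(y^n|m,H^n)}{p(y^n|t^n,H^n)}.$$

Draw $t'^n$ from the law of $t^n$ given $m$, conditionally independently of everything else. Then $\mathcal R$ is the average over $t'^n$ of $\prod_i\exp(\|w_i\|^2-\|w_i-H_i\Delta_i\|^2)$. By Jensen's inequality,

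$$\mathbb E\log\mathcal R\le\sum_i\mathbb E\eta_i+\mathbb E\log\mathbb E\big[\mathcal R\,e^{-\sum_i\eta_i}\,\big|\,D^n\big].$$

Given $(m,t'^n,s^n,x^n,D^n)$, the pairs $(w_i,V_i)$ are independent, so the average over them factorizes. Bound each factor by its supremum over $x_i$. The $s_i$ are i.i.d. and independent of $(m,t'^n,D^n)$, so the inner expectation is at most $\prod_iZ(D_i)$.

Finally, $I(t^n;y^n|H^n)\le\sum_iI(t_i;y_i|H_i)$. Take $(s,x)$ at a uniformly random time, and use stationarity and the concavity of mutual information in the input law. ∎

**Theorem 2.** *For the channel in (2),*

$$C\le\mathbb E\log(1+e^F)+2.5M.$$

*Proof.* If $Q\le11P$, the dirt-free bound gives $C\le\mathbb EF+M\log12$, and $\log12<2.5$.

Suppose $Q>11P$. Put $\bar\tau=(\sqrt P+\sqrt Q)^2$ and choose

$$\eta=\|w\|^2+\frac{\|x\|^2}{2P}+\log\frac{\varphi_Q(s)}{\varphi_{8\bar\tau}(s)}.$$

By (4) and direct calculation,

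$$I(t;y|H)+\mathbb E\eta\le\mathbb Ef(\bar\tau)+M\Big(\frac12+\log\frac{8\bar\tau}{Q}+\frac{Q}{8\bar\tau}\Big).$$

We have $\mathbb E_we^{-\|w-H\Delta\|^2}=2^{-M}e^{-\|H\Delta\|^2/2}$. Its average over $V$ is a nonincreasing function of $\|\Delta\|$. At least one of $\|x\|$ and $\|\Delta\|$ is at least $\|t'-s\|/2$, so

$$e^{-\|x\|^2/(2P)}\,\mathbb E_Ve^{-\|H\Delta\|^2/2}\le e^{-\|t'-s\|^2/(8P)}+\mathbb E_Ve^{-\|H(t'-s)\|^2/8}.$$

For $A\succeq0$, $\int\varphi_a(s)e^{-(s-t')^HA(s-t')}ds\le\det(I_M+aA)^{-1}$. Therefore

$$Z\le2^{-M}\big[(1+\bar\tau/P)^{-M}+e^{-f(\bar\tau)}\big].$$

Comparing eigenvalue by eigenvalue shows that $e^{f(\bar\tau)}(1+\bar\tau/P)^{-M}\le e^F$. Lemma 2 now yields

$$C\le\mathbb E\log(1+e^F)+M\Big(\frac12+\log\frac{4\bar\tau}{Q}+\frac{Q}{8\bar\tau}\Big).$$

The last bracket increases with $\bar\tau/Q\in[1,1.694]$ and is below $2.5$. ∎

**Corollary 1.** *For all $M,N,P,Q$ and every fading law in Section II-B,*

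$$\mathbb E[F^+]-1-\tfrac12\log M\le C\le\mathbb E[F^+]+2.5M+\log2.$$

*Proof.* Combine Theorems 1 and 2 with $\log(1+e^F)\le F^++\log2$. ∎

**Remark 2.** Let $M=N=2$, let the singular values be $1$ and $1/P$, and let $Q=P^2$. As $P\to\infty$, $F\to\log2$. Thus $C$ stays bounded, while the dirt-free capacity exceeds $\log P$.

A similar loss occurs under i.i.d. Rayleigh fading with $N<M$. For $Q=P^\beta$, Corollary 1 gives

$$\lim_{P\to\infty}\frac{C}{\log P}=\big(N-(M-N)(\beta-1)^+\big)^+.$$

Known dirt therefore removes all degrees of freedom once $\beta\ge M/(M-N)$.

## V. Gaussian Outer Bound

A finer test function compares an arbitrary code directly with the Gaussian schemes of Section II-C.

**Theorem 3.** *There is an absolute constant $K$ such that, for the channel in (2),*

$$C\le\mathbb E\,G(P)+K\sqrt M.$$

*Proof.* For $M<16$ this follows from Corollary 1 and Lemma 1. Assume $M\ge16$.

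*Test function:* Given $(s,x)$ with $s\ne0$, define

$$p=\langle x\rangle+\frac PM,\qquad\tau=\langle t\rangle+\frac PM,\qquad\ell=\Big|\log\frac{\langle s\rangle}{Q}\Big|,\qquad\Phi=f(\tau)-G(p)-4M\ell.$$

Let $\Pi$ be a two-dimensional subspace containing $s$ and $x$, chosen measurably. Write $\|z\|_\gamma^2=z^H(I_M+\gamma D^2)^{-1}z$. Let $b$ be the least positive integer for which

$$\|w\|\le\sqrt M+b\qquad\text{and}\qquad\|w+Hv\|_{\langle v\rangle}\ge\sqrt M-b\quad\text{for all }v\in\Pi.$$

For integers $k\ge1$, put

$$\Psi_k=\mathbb E_{w,V}\big[e^{\|w\|^2-\|w-H\Delta\|^2}\mathbf 1\{b\le k\}\big]\le1.$$

The symbol $\lesssim$ denotes inequality up to a factor $e^{K(k\sqrt M+k^2)}$. This factor absorbs any fixed power of $M$.

**Lemma 3.** *If $u\ne0$ and $M\gamma\ge\operatorname{dist}(t,\mathbb Cu)^2$, then $e^\Phi\le e^{f(\gamma)}\sin^{-2M}\angle(s,u)$. Moreover $e^\Phi\le\sigma_0^{-M}$, where $\sigma_0=P/(2P+2MQ)$.*

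**Lemma 4.** *For every $(s,x,D)$, $\mathbb E_{w,V}[b^2]\le K$.*

**Lemma 5.** *If $v\in\Pi$ and $\Delta$ are linearly independent, then*

$$\Psi_k\lesssim e^{-f(\langle v\rangle)}\sin^{-2M}\angle(v,v+\Delta).$$

These lemmas are proved in Appendices B and C. With an absolute constant $K_1$ to be fixed below, choose

$$\eta=-\Phi+\langle x\rangle/P+K_1(b\sqrt M+b^2).$$

*Mean of the test function:* Since $M\langle s\rangle/Q$ is Gamma$(M)$ distributed, $\mathbb E\ell\le K/\sqrt M$. The input is independent of $D$. Concavity of $G$ and Lemmas 1 and 4 thus give

$$\mathbb Ef(\tau)+\mathbb E\eta\le\mathbb EG(P+P/M)+K\sqrt M\le\mathbb EG(P)+K\sqrt M.\tag{5}$$

Let $J=\lceil M\log(\tau/(P+Q))\rceil$. Applying (4) conditionally on $J$, and then (3), gives

$$I(t;y|H)\le\mathsf H(J)+\mathbb Ef(\tau)+1.$$

We have $\mathbb E\tau\le3(P+Q)$. From $P\le M\tau$ and $\langle s\rangle\le2\tau+2\langle x\rangle$, we also have $(P+Q)/\tau\le3Me^\ell(1+\langle x\rangle/P)$. Hence $\mathbb E|J|\le KM\log M$. Comparison with the law proportional to $e^{-|j|/M}$ gives $\mathsf H(J)\le\mathbb E|J|/M+\log(2M+1)\le K\log M$. Together with (5),

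$$I(t;y|H)+\mathbb E\eta\le\mathbb EG(P)+K\sqrt M.$$

By Lemma 2, it remains to make $Z\le1$. We will show that, for every $t'$ and $k$,

$$\mathbb E_s\sup_x\ e^{\Phi-\langle x\rangle/P}\,\Psi_k\lesssim1.\tag{6}$$

This statement does not involve $K_1$. Summing over the values of $b$ then gives $Z\le\sum_ke^{-k^2}<1$ for a large enough $K_1$. The function $\Psi_k$ is continuous in $t'$, so by Fatou's lemma we may assume $t'\ne0$.

*Pointwise bound:* Let $\sigma=\sin^2\angle(s,t')$, and first suppose $t'\notin\Pi$. Let $s_\perp$ be the component of $s$ orthogonal to $t'$. Choose a nonzero $u\in\Pi$ orthogonal to $s_\perp$; it is not parallel to $s$. Let $\Theta$ be the projection of $t'$ onto $\mathbb Cu$, and put $v=t-\Theta\in\Pi$. Then $v+\Delta=t'-\Theta$.

The distance from $s$ to the span of $u$ and $t'$ is $\|s_\perp\|$. Computing the Gram determinant of $(s,u,t')$ in two ways gives

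$$\frac{\operatorname{dist}(t',\Pi)}{\|t'-\Theta\|}=\frac{\sqrt\sigma}{\sin\angle(s,u)}.$$

If $v\ne0$, the left side is at most $\sin\angle(v,v+\Delta)$, so Lemma 5 yields

$$\Psi_k\lesssim e^{-f(\langle v\rangle)}\,\sigma^{-M}\sin^{2M}\angle(s,u).$$

If $v=0$, the same bound follows from $\Psi_k\le1$, because the left side of the identity is at most one. Apply Lemma 3 with $\gamma=\langle v\rangle$, and also use its second bound with $\Psi_k\le1$. This gives

$$e^\Phi\Psi_k\lesssim\max\{\sigma,\sigma_0\}^{-M}.\tag{7}$$

By continuity, (7) also holds for $t'\in\Pi$.

*Integration over the dirt:* For Gaussian $s$, $\mathbb P(\sigma\le a)=a^{M-1}$ on $[0,1]$. Consequently

$$\mathbb E\max\{\sigma,a\}^{-M}\le M/a,\qquad0<a\le1.\tag{8}$$

If $Q\le MP$, then $1/\sigma_0\le4M^2$, and (6) follows. Suppose $Q>MP$, and put $d=\langle t'-s\rangle$. We divide the pairs $(s,x)$ into four classes and bound the contribution of each to (6).

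1) *$\sigma\ge1/M$.* By (7) and (8), the contribution is $\lesssim M^2$.

2) *$\sigma<1/M$ and $\langle x\rangle\ge\min\{d,Q\}/M^2$.* Let $s_1$ be the coordinate of $s$ along $t'$. Given $\sigma$, it is circularly symmetric, and $|s_1|^2/(Q(1-\sigma))$ is Gamma$(M)$ distributed. Its conditional density on $\mathbb C$ is therefore at most $2/(\pi Q)$. Since $Md\ge\big|s_1-\|t'\|\big|^2$,

$$\mathbb E\big[e^{-\min\{d,Q\}/(M^2P)}\,\big|\,\sigma\big]\le\frac{2M^3P}{Q}+e^{-Q/(M^2P)}\le\frac{3M^3P}{Q}.$$

By (7) and (8), the contribution is $\lesssim(M/\sigma_0)(3M^3P/Q)\le12M^5$.

In the remaining two classes, $\sigma<1/M$ and $\langle x\rangle<\min\{d,Q\}/M^2$. Then $\tau\le e^\ell Q(1+3/M)$. By (3) and $G\ge0$,

$$\Phi\le f(Q)+3-M\ell,\qquad\text{and also}\qquad\|\Delta\|\ge(1-1/M)\|t'-s\|.$$

Retaining only the first condition in the definition of $b$ gives

$$\Psi_k\le\psi(\|\Delta\|):=\mathbb P\big(\|w+H\Delta\|\le\sqrt M+k\big).$$

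The function $\psi$ is nonincreasing, because a noncentral chi-square variable increases stochastically with its noncentrality. Bounding the indicator by $\exp\big((\sqrt M+k)^2-\|w+Hz\|^2\big)$ and evaluating the Gaussian integral gives

$$\int_{\mathbb C^M}\psi(\|z\|)\,e^{-\|z\|^2/Q}\,dz\lesssim(\pi eQ)^Me^{-f(Q)}.\tag{9}$$

3) *$d\le Q/\sqrt M$.* We have $\varphi_Q(s)e^{-M\ell}\le(\pi eQ)^{-M}$. Substitute $z=(1-1/M)(t'-s)$. The Jacobian is at most $16$, and $\|z\|^2/Q\le\sqrt M$. By (9), the contribution is $\lesssim1$.

4) *$d>Q/\sqrt M$.* Here $\|\Delta\|^2\ge z_0^2:=Q\sqrt M/4$. Restrict (9) to the ball of radius $z_0$, whose volume is $(\pi z_0^2)^M/M!$. This gives

$$e^{f(Q)}\psi(z_0)\lesssim M!\,\big(4e/\sqrt M\big)^M\lesssim\big(4\sqrt M\big)^M\le M^M.$$

Since $\mathbb P(\sigma<1/M)=M^{1-M}$, the contribution is $\lesssim M$.

This proves (6), and with it Theorem 3. ∎

**Corollary 2.** *The following hold for all $M,N,P,Q$, with an absolute constant $K$.*

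- *For every fading law in Section II-B, $C\le\mathbb E[F^+]+M\log2+K\sqrt M$.*
- *If the singular values of $H$ are deterministic, then $R_G\le C\le R_G+K\sqrt M$.*
- *If the entries of $H$ are circularly symmetric Gaussian and i.i.d. over antennas and time, then $R_G\le C\le R_G+K\sqrt M$.*

*Proof.* See Appendix D. ∎

Corollary 1 and the first item establish (1).

**Remark 3.** The term $M\log2$ cannot be reduced. Let $H$ be a Haar unitary and $P=1$. The receiver can invert $H$, so $C=M\log2$ by [1], while $F\to0$ as $Q\to\infty$.

**Remark 4.** The scheme of Theorem 1 is causal. Non-causal knowledge of the dirt is therefore worth at most $M+O(\sqrt M)$ bits on any channel in this class.

## VI. Conclusion

Up to a constant depending only on $M$, the capacity of the isotropically fading MIMO dirty paper channel is $\mathbb E[F^+]$. It can lie arbitrarily far below the dirt-free capacity. Under i.i.d. Rayleigh fading, $(C-R_G)/M\to0$ as $M\to\infty$, uniformly in the number of receive antennas and in both powers. The constant in Theorem 3 has not been evaluated, so Corollary 1 is the explicit bound for small arrays. The exact capacity at finite $M$ remains open, as does a converse for fading whose right singular vectors are correlated in time.

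## Appendix A: Proof of Lemma 1

The choice $\theta=(Q,0,\pi/2)$ has zero power and zero rate. The choice $\tau=p+Q$, $\sin^2\omega=p/(p+Q)$, $\phi=0$ has power $p$ and rate $F(p)$. Thus $G(p)\ge F(p)^+$.

The function $B(\gamma)=e^{f(\gamma)/M}$ is concave and nondecreasing, with $B(0)=1$. Hence $B(\tau\sin^2\phi)\ge\cos^2\phi+B(\tau)\sin^2\phi$. By the Cauchy–Schwarz inequality,

$$\sin^2(\omega+\phi)\le\Big(\sin^2\omega+\frac{\cos^2\omega}{B(\tau)}\Big)\big(\cos^2\phi+B(\tau)\sin^2\phi\big).$$

It follows that $e^{r(\theta)/M}\le1+(B(\tau)-1)\sin^2\omega$. Completing the square gives $c(\theta)\ge\max\{\tau,Q\}\sin^2\omega$. Concavity of $B$ then yields

$$e^{r(\theta)/M}\le\min\Big\{B(c(\theta)),\ 1+\frac{c(\theta)}{Q}\big(B(Q)-1\big)\Big\}.$$

Both expressions are concave and nondecreasing in $c(\theta)$, so the bound holds for $e^{G(p)/M}$ with $p$ in place of $c(\theta)$.

If $p\ge Q$, the first expression gives $G(p)\le f(p+Q)\le F(p)+M\log2$. If $a=p/Q<1$, the second is at most

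$$1-a+aB(p+Q)=(1-a)+(1+a)e^{F(p)/M}\le2e^{F(p)^+/M}.$$

This proves the upper bound on $G$.

Finally, $F(p)-F(p/2)\le M\log2$. By concavity, the right derivative of $G$ at $p$ is at most

$$\frac2p\big(G(p)-G(p/2)\big)\le\frac{4M\log2}{p}<\frac{3M}{p}.$$

Integration gives the last claim. ∎

## Appendix B: Proof of Lemma 3

Append the coordinate $\sqrt P$ to $t$ to form $\hat t\in\mathbb C^{M+1}$, and append zeros to $s$ and $u$. Then $\|\hat t\|^2=M\tau$ and $\|\hat t-s\|^2=Mp$. Let $\hat u$ be the projection of $\hat t$ onto the span of $u$ and the last coordinate vector. It satisfies

$$\operatorname{dist}(\hat t,\mathbb C\hat u)=\operatorname{dist}(t,\mathbb Cu),\qquad\angle(s,\hat u)\ge\angle(s,u).$$

Put $\omega=\angle(s,\hat t)>0$ and $\phi=\min\{\angle(\hat t,\hat u),\,\pi/2-\omega\}$. Then $\tau\sin^2\phi\le\gamma$, and the triangle inequality gives $\angle(s,u)\le\omega+\phi$.

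Let $a=Q/\langle s\rangle$ and $\theta=(a\tau,\omega,\phi)$. Then $c(\theta)\le a\|\hat t-s\|^2/M=ap$. By (3) and Lemma 1,

$$f(\tau)-f(\gamma)+M\log\sin^2\angle(s,u)\le r(\theta)+M\ell\le G(ap)+M\ell\le G(p)+4M\ell.$$

This is the first claim. For the second, $\tau\le2e^\ell(p+Q)$ and $G(p)\ge F(p)$ imply

$$\Phi\le M\log\big(2(1+Q/p)\big)\le-M\log\sigma_0.\qquad∎$$

## Appendix C: Proofs of Lemmas 4 and 5

### A. Replacing the Haar Matrix by a Gaussian Map

Fix orthonormal $e_1,e_2\in\mathbb C^M$. Let $\rho_1,\rho_2\ge0$ and $\zeta$ be independent of one another and of $(w,V)$, with

$$M\rho_1^2\sim\text{Gamma}(M),\qquad M\rho_2^2\sim\text{Gamma}(M-1),\qquad\zeta\sim\mathcal{CN}(0,1/M).$$

Define a linear map on the span of $e_1,e_2$ by

$$Le_1=\rho_1Ve_1,\qquad Le_2=\zeta Ve_1+\rho_2Ve_2.$$

This is the Gram–Schmidt decomposition of a Gaussian pair. Thus $g_j=\sqrt M\,Le_j$, $j=1,2$, are independent $\mathcal{CN}(0,I_M)$ vectors, and they determine $(\rho_1,\rho_2,\zeta)$.

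Put $\xi=\sqrt M\,(|\rho_1-1|+|\rho_2-1|+|\zeta|)$, so that $\mathbb E\xi^2\le K$. For $v$ in the span and $\gamma=\langle v\rangle$,

$$\|Lv-Vv\|\le\xi\sqrt\gamma,\qquad\big|\,\|w+Hv\|_\gamma-\|w+DLv\|_\gamma\big|\le\xi.\tag{10}$$

The second inequality uses $\sqrt\gamma\,\|Dz\|_\gamma\le\|z\|$.

### B. Proof of Lemma 4

Let $e_1,e_2$ span $\Pi$. For $v\in\Pi$, write $Lv=\sqrt\gamma\,(a_1g_1+a_2g_2)$ with $|a_1|^2+|a_2|^2=1$. Then

$$\|w+DLv\|_\gamma^2=\sum_{j=1}^M|\alpha_j^Tz_j|^2,$$

where

$$z_j=(w_j,g_{1j},g_{2j})^T,\qquad\alpha_j=(\cos\beta_j,\,a_1\sin\beta_j,\,a_2\sin\beta_j)^T,\qquad\tan\beta_j=\sqrt\gamma\,D_{jj}.$$

The $z_j$ are i.i.d. $\mathcal{CN}(0,I_3)$ and do not depend on $v$. The $\beta_j\in[0,\pi/2]$ are monotone in $j$, so the projectors $\bar\alpha_j\alpha_j^T$ have total variation at most $\pi$ in Frobenius norm. Summation by parts gives, simultaneously for all $v\in\Pi$,

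$$\big|\,\|w+DLv\|_\gamma^2-M\big|\le(1+\pi)\Upsilon,\qquad\Upsilon=\max_{l\le M}\Big\|\sum_{j\le l}(z_jz_j^H-I_3)\Big\|_{\mathrm F}.$$

The case $v=0$ controls $\|w\|$. By (10), $b\le1+(1+\pi)\Upsilon/\sqrt M+\xi$. Doob's inequality gives $\mathbb E\Upsilon^2\le36M$, and the lemma follows. ∎

### C. Proof of Lemma 5

Take $e_1=\Delta/\|\Delta\|$, and choose $e_2$ so that $v$ lies in the span. Put $\gamma=\langle v\rangle$, $\Xi=v+\Delta$ and $\tilde y=w+DLv$. Consider the event

$$\mathcal A=\big\{\rho_1,\rho_2\in[1-M^{-1/2},1],\ |\zeta|\le M^{-1/2}\big\}.$$

It is independent of $(w,V)$, and $\xi\le3$ on it. Its probability is positive for each $M$ and has a positive limit by the central limit theorem, so $\mathbb P(\mathcal A)\ge1/K$.

On $\mathcal A\cap\{b\le k\}$, convexity gives

$$\|\tilde y-DL\Xi\|^2=\|w-\rho_1H\Delta\|^2\le\|w-H\Delta\|^2+M^{-1/2}(\sqrt M+k)^2.$$

On the same event, $\|w\|\le\sqrt M+k$, and (10) gives $\|\tilde y\|_\gamma^2\ge M-2(k+3)\sqrt M$. Hence

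$$\Psi_k\lesssim\mathbb E\big[\exp\big(\|\tilde y\|_\gamma^2-\|\tilde y-DL\Xi\|^2\big)\mathbf 1_{\mathcal A}\big].\tag{11}$$

The pair $(Lv,L\Xi)$ is independent of $w$, determines whether $\mathcal A$ occurs, and has density

$$\pi^{-2M}\big(\gamma\langle\Xi\rangle\sin^2\angle(v,\Xi)\big)^{-M}e^{-\|g_1\|^2-\|g_2\|^2}.$$

Compare it with the product density $\varphi_\gamma\otimes\varphi_{\langle\Xi\rangle}$. On $\mathcal A$,

$$\|g_1\|^2+\|g_2\|^2\ge2M-4\sqrt M,\qquad\frac{\|Lv\|^2}{\gamma}+\frac{\|L\Xi\|^2}{\langle\Xi\rangle}\le2(\sqrt M+3)^2.$$

The ratio of the two densities is therefore $\lesssim\sin^{-2M}\angle(v,\Xi)$ on $\mathcal A$.

Under the product density, $\tilde y\sim\mathcal{CN}(0,I_M+\gamma D^2)$ is independent of $L\Xi$. For every fixed $z$,

$$\mathbb E\exp\big(\|\tilde y\|_\gamma^2-\|\tilde y-z\|^2\big)=\frac{e^{-f(\gamma)}}{\pi^M}\int e^{-\|y-z\|^2}dy=e^{-f(\gamma)}.$$

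Changing measure in (11) and then dropping the indicator proves the lemma. ∎

## Appendix D: Proof of Corollary 2

The first item follows from Theorem 3 and Lemma 1. The second holds because $G(P)=R_G$ when the singular values are deterministic. For the third, the definition of $r(\theta)$ gives

$$\mathbb EG(P)\le R_G+2\,\mathbb E\sup_{\gamma\ge0}|f(\gamma)-\mathbb Ef(\gamma)|.$$

It suffices to bound the last expectation by $4\sqrt M$.

Rescale $\gamma$ and transpose $H$ if necessary, so that $H$ is $\nu'\times\nu$ with unit-variance entries and $\nu=\min\{M,N\}\le\nu'$. Let $T_\gamma=\operatorname{tr}(I_\nu+\gamma H^HH)^{-1}$. Then $\gamma f'(\gamma)=\nu-T_\gamma$.

The squared gradient of $T_\gamma$ with respect to $H$ is $\sum_j4\gamma^2D_{jj}^2(1+\gamma D_{jj}^2)^{-4}\le\nu\gamma$. The Gaussian Poincaré inequality thus gives $\operatorname{Var}T_\gamma\le\nu\gamma$. Gaussian integration by parts gives

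$$\mathbb E[\nu-T_\gamma]=\gamma\,\mathbb E\big[(\nu'-\nu+T_\gamma)T_\gamma\big],$$

so also $\operatorname{Var}T_\gamma\le\mathbb ET_\gamma^2\le\nu/\gamma$. Therefore

$$\mathbb E\sup_\gamma|f(\gamma)-\mathbb Ef(\gamma)|\le\int_0^\infty\sqrt{\nu\min\{\gamma,1/\gamma\}}\ \frac{d\gamma}{\gamma}=4\sqrt\nu\le4\sqrt M.\qquad∎$$
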